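\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\L}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\def\cset#1#2{\{#1 : #2\}}
\def\seq#1#2{\langle#1 : #2\rangle}
\def\pr#1#2{\langle#1,#2\rangle}

\begin{document}
\title{The strict order property and generic group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group $G$ has a nontrivial left-orderable quotient if and only if, for
every model complete theory $T$ with the strict order property, the theory
of the models of $T$ with an action of $G$ has no model companion.
For infinitely many commuting automorphisms the $2$-independence property
also excludes a model companion, and for a certain finitely presented group
so does the functional order property.
There is no group for which the independence property does.
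\end{abstract}
\maketitle

\section{Introduction}

Given a theory $T$ in a language $\L$ and a group $G$, let
$\L_G=\L\cup\cset{\sigma_g}{g\in G}$, and let $T_G$ be $T$ together with
axioms saying that $g\mapsto\sigma_g$ is an action by $\L$-automorphisms.
Hoffmann asked for which $T$ and $G$ the theory $T_G$ has a model companion
\cite[Question 2.9]{Ho}.
For $G=\Z$ this is the problem of axiomatizing a generic automorphism.

Suppose that $T$ is model complete.
Kikyo showed that $T_\Z$ has no model companion if $T$ is unstable and
either $T$ lacks the independence property or $T_\Z$ has the amalgamation
property. His paper also contains Kudaibergenov's proof that there is none
if $T$ is stable with the finite cover property (fcp) \cite{K}.
Baldwin and Shelah settled the stable case \cite{BS}.
Kikyo and Shelah proved that there is none if $T$ has the strict order
property \cite{KS}. Behind their work was the conjecture that instability
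is enough; see \cite{Sh2}, and \cite{BK2} for recent results on PAC fields
and difference fields.
Other groups have been studied mainly for particular theories.
For example, Hrushovski showed that fields with two commuting automorphisms
have no model companion (see \cite{BK2}), and many more groups acting on
fields are treated in \cite{BK1}.

We determine the groups for which the theorem of Kikyo and Shelah is true.
They are the groups with a nontrivial left-orderable quotient
(Theorem~\ref{main}). These include all groups mapping onto $\Z$, all
abelian groups which are not torsion, and also some finitely generated
simple groups \cite{HL}. For such groups we need neither the model
completeness of $T$ nor the transitivity of the order. For every other
group, each structure has an expansion with a model complete theory $T$
such that $T_G$ is model complete too.

The formula and the compactness argument in our proof come from \cite{KS}.
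There, the required automorphism is obtained by extending a partial
elementary map, which gives no control over relations in $G$.
We instead multiply the given action by a second action commuting with it.

We then ask how far the hypothesis on $T$ can be weakened for larger groups.
Theorem~\ref{ternary} shows that the ternary versions of the independence
property and of the order property exclude a model companion for suitable
$G$. So there is a finitely presented group for which the conjecture above
holds with ternary stability, in the sense of Terry and Wolf (see
\cite{ACT}), in place of stability. With stability itself, it fails for
every group (Theorem~\ref{example}).

Small letters may denote finite tuples, languages may have several sorts,
and we write $ga$ for $\sigma_g(a)$. We identify $T_{H\times K}$ with
$(T_H)_K$. A \emph{chain} for $\varphi(x,y)$ is a sequence $a_0,a_1,\dots$
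with $\varphi(a_i,a_j)$ whenever $i<j$. A \emph{cycle} is a sequence
$a_0,\dots,a_n=a_0$, $n\geq1$, with $\varphi(a_i,a_{i+1})$ for $i<n$.
A model of a model companion of $S$ is existentially closed in every model
of $S$ containing it. If $S$ is inductive, the models of the companion are
exactly the existentially closed models of $S$. This applies to $T_G$ when
$T$ is model complete.
Finally, a group is left-orderable if and only if it acts faithfully on a
linear order (see \cite{DNR}). So it has a nontrivial left-orderable
quotient if and only if it acts nontrivially on a linear order.

\section{Main Theorem}

\begin{theorem}\label{main}
Let $G$ be a group.
\begin{enumerate}
\item[(a)] Suppose that $G$ has a nontrivial left-orderable quotient.
If $T$ is model complete and has a model with the strict order property,
then $T_G$ has no model companion. More generally, this holds for any
theory $T$ such that some existential formula has an infinite chain in a
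model of $T$ and has no cycle in any model of $T$.
\item[(b)] Suppose that $G$ has no such quotient. Then every structure $M$
with an action of $G$ has an expansion $M^+$ by new sorts and symbols, to
which the action extends, such that $T=\mathrm{Th}(M^+)$ eliminates
quantifiers and $T_G$ is model complete.
\end{enumerate}
\end{theorem}

We first prove a lemma which produces solutions in a model companion.

\begin{lemma}\label{twist}
Let $G$ act on a linear order $I$, and let $g\in G$ and $i_0\in I$ satisfy
$i_0<gi_0$. Let $N$ be a model of a model companion of $T_G$, and let
$\theta(y,y')$ be an existential $\L$-formula with parameters in $N$.
If $\theta(y,gy')$ has arbitrarily long finite chains in $N$, then
$N\models\exists y\,\theta(y,gy)$.
\end{lemma}

\begin{proof}
Extend $N$ to a model $N_1$ of $T_G$. The given chains are still chains in
$N_1$. Expand the $\L_G$-structure $N_1$ by constants for its elements and
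by Skolem functions. Ramsey's theorem and compactness give an indiscernible
sequence $\seq{b_i}{i\in I}$ in an elementary extension, with
$\theta(b_i,\sigma_g(b_j))$ for $i<j$. Let $N_2$ be its Skolem hull.
For $h\in G$ and a term $t$, put
\[
\tau_h\bigl(t(b_{i_1},\dots,b_{i_n})\bigr)=t(b_{hi_1},\dots,b_{hi_n}).
\]
By indiscernibility, this defines an action of $G$ on $N_2$ by
automorphisms of the expanded structure. In particular, $\tau_h$ fixes
$N_1$ pointwise and commutes with $\sigma_k$ for every $k\in G$.

Hence $\rho_h=\sigma_h\tau_h$ defines an action of $G$ on $N_2$ by
$\L$-automorphisms, which extends the action on $N_1$. The $\L$-reduct of
$N_2$ with this action is a model of $T_G$ containing $N$. Since
$\rho_g(b_{i_0})=\sigma_g(b_{gi_0})$ and $i_0<gi_0$, it satisfies
$\theta(b_{i_0},\rho_g(b_{i_0}))$. As $N$ is existentially closed in this
model, the lemma follows.
\end{proof}

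\begin{proof}[Proof of Theorem~\ref{main}]
(a) Suppose that $T$ is model complete and that $\chi(u,x)$ has the strict
order property in a model of $T$. Proper inclusion of the set defined by
$\chi(u,x)$ in the set defined by $\chi(u,y)$ is expressed modulo $T$ by an
existential formula, which has an infinite chain and no cycles. So it is
enough to prove the general statement. Write $x\prec y$ for the existential
formula in it.

Choose $I$, $g$ and $i_0$ as in Lemma~\ref{twist}. Take an
Ehrenfeucht--Mostowski model $M$ of $T$ generated by indiscernibles
$\seq{d_i}{i\in I}$ with $d_i\prec d_j$ for $i<j$. The action on $I$ makes
$M$ a model of $T_G$. The tuples $a_n=g^nd_{i_0}$, $n<\omega$, form a
chain, and $ga_n=a_{n+1}$.

Assume that $T_G$ has a model companion, and embed $M$ in an
$\aleph_0$-saturated model $N$ of it. The $a_n$ form a chain in $N$. There
is no cycle in $N$, since $N$ embeds in a model of $T$. Put
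\begin{align*}
\theta(y,y',x)&\equiv a_0\prec y\ \land\ y'\prec y\ \land\ y\prec x,\\
\psi(x)&\equiv\exists y\,\theta(y,gy,x).
\end{align*}

\medskip
\noindent
{\bf Claim.} The following hold in $N$.
\begin{enumerate}
\item No $a_n$ satisfies $\psi$.
\item If $a_n\prec c$ for all $n$, then $c$ satisfies $\psi$.
\end{enumerate}
\medskip

By (1), the set $\cset{g^na_0\prec x}{n<\omega}\cup\{\neg\psi(x)\}$ of
formulas over $a_0$ is finitely satisfiable. By (2), it is not realized in
$N$. So the Claim gives a contradiction.

If $b$ is a witness for $\psi(a_n)$, then applying powers of $g$ to
$a_0\prec b$ and $gb\prec b$ yields the cycle
\[
a_n\prec g^nb\prec g^{n-1}b\prec\dots\prec b\prec a_n .
\]
This proves (1). For (2), fix $m$ and let $b_i=a_{2(m-i)}$ for $i<m$.
If $i<j<m$, then $a_0\prec b_i\prec c$ and
$gb_j=a_{2(m-j)+1}\prec b_i$. Thus $\theta(y,gy',c)$ has a chain of
length $m$, and Lemma~\ref{twist} gives $\psi(c)$.

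\medskip

(b) We write the proof for $M$ with one sort; further sorts are treated in
the same way. Add a copy $M'$ of the set $M$, and two copies $\Gamma$, $X$
of the set $G$. Add arbitrary linear orders on $M'$ and on $\Gamma$, and
the functions
\[
\mu\colon X\times\Gamma\to X,\qquad \nu\colon X\times M'\to M
\]
given by the multiplication of $G$ and by its action on $M$. Finally, add a
predicate for each relation definable without parameters. Call the result
$M^+$. The action on $M$ extends to $M^+$: let $G$ act trivially on $M'$
and $\Gamma$, and by left multiplication on $X$.

Let $N\models T_G$ and $x\in X^N$. The maps $\mu(x,\cdot)$ and
$\nu(x,\cdot)$ are bijections, as they are in $M^+$. By our assumption on
$G$, it acts trivially on the two ordered sorts of $N$. Hence
\[
g\mu(x,\gamma)=\mu(gx,\gamma),\qquad g\nu(x,m)=\nu(gx,m).
\]
So $\sigma_g$ is defined by formulas in the language of $T$ with parameters
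$x$ and $gx$. The same formulas and parameters define $\sigma_g$ in any
model $N'\supseteq N$ of $T_G$. Since the extension is elementary in the
language of $T$, it is elementary in the language of $T_G$.
\end{proof}

For example, (a) applies to Boolean algebras, to valued fields with the
relation $v(x)<v(y)$, and to ordered fields. The groups in (b) act
trivially on ordered fields. So ordered fields with an action of $G$ have a
model companion exactly when $G$ has no nontrivial left-orderable quotient.

Lemma~\ref{twist} also extends the result of Kudaibergenov.

\begin{corollary}
Let $G$ have a nontrivial left-orderable quotient, and let $T$ be complete
and model complete, without the independence property. If $T_G$ has a model
companion, then $T$ is stable and does not have the fcp.
\end{corollary}

\begin{proof}
An unstable theory has the independence property or the strict order
property \cite[II.4.7]{Sh}, so $T$ is stable. Suppose that it has the fcp.
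By \cite[II.4.4]{Sh}, there are a formula $E(y,y',z)$ and tuples $c_n$ in a
model $M$ such that $E(y,y',c_n)$ is an equivalence relation with finitely
many, but at least $n$, classes. Let $G$ act trivially on $M$, and embed
$M$ in an $\aleph_0$-saturated model $N$ of the companion. Every class of
$E(y,y',c_n)$ in $N$ meets $M$, so $N\models\forall y\,E(y,gy,c_n)$.
By saturation, for some $c\in N$ the formula $E(y,y',c)$ is an equivalence
relation with infinitely many classes and $\forall y\,E(y,gy,c)$ holds.
Representatives of distinct classes form a chain for $\neg E(y,gy',c)$.
This contradicts Lemma~\ref{twist}, since $\neg E$ is existential
modulo $T$.
\end{proof}

\section{Ternary Properties}

A formula $\varphi(x,y,z)$ \emph{realizes} a ternary relation $R$ on a set
$J$ in a structure $M$ if there are tuples $a_i,b_i,c_i\in M$, $i\in J$,
such that
\[
M\models\varphi(a_i,b_j,c_k)\iff R(i,j,k).
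\]
The structure has the \emph{$2$-independence property} if some formula
realizes all ternary relations on finite sets (see \cite{CPT}). We say that
it \emph{codes functions} if some formula realizes the graph $i=f(j,k)$ of
every partial binary operation $f$ on a finite set.

The second condition follows from the first. It also follows from the
\emph{functional order property} $\mathrm{FOP}_2$ \cite{ACT}, which says
that in some elementary extension there are a formula $\chi$ and tuples
with $\chi(a_u,b_k,c_i)\iff i\leq u(k)$, for $u\colon\omega\to\omega$ and
$i,k<\omega$. Indeed, given $f$ on $\{1,\dots,n\}$, let $u_j(k)$ be
$f(j,k)$ if this is defined and $0$ otherwise. Then
$\chi(a_{u_j},b_k,c_i)\land\neg\chi(a_{u_j},b_k,c_{i+1})$ holds exactly
when $i=f(j,k)$. For another example, a vector space of infinite dimension
over an infinite field, with a nondegenerate bilinear form, codes functions
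by the formula $x=\pr yz$.

Let $\Lambda$ be the free group of rank $2$, and $\Z^{(\omega)}$ the free
abelian group of rank $\aleph_0$.

\begin{theorem}\label{ternary}
Let $T$ be model complete, and suppose that either
\begin{enumerate}
\item[(a)] $H=\Z^3$ and a model of $T$ has the $2$-independence property, or
\item[(b)] $H=\Lambda\times\Lambda$ and a model of $T$ codes functions.
\end{enumerate}
Then $T_{H\times\Z^d}$ has a model companion for at most one $d<\omega$.
Moreover, $T_G$ has no model companion if $G$ is $H\times\Z^{(\omega)}$ or
the free product $H*(H\times\Z)$.
\end{theorem}

We will find the strict order property in the language $\L_H$, and then
apply Theorem~\ref{main}. Two lemmas are needed.

\begin{lemma}\label{free}
If $T$ is model complete and $T_{G_1*G_2}$ has a model companion $S$, then
$T_{G_1}$ has a model companion.
\end{lemma}

\begin{proof}
Let $N\models S$, and let $N_1\models T_{G_1}$ extend $N|\L_{G_1}$.
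The elementary diagrams of $N_1$ and of $N|\L_{G_2}$ both contain that of
$N|\L$, which is complete in their common language. By Robinson's joint
consistency theorem they have a common model. This gives a model of
$T_{G_1*G_2}$ which extends $N$ and whose $\L_{G_1}$-reduct extends $N_1$.
Hence $N|\L_{G_1}$ is an existentially closed model of $T_{G_1}$.

Let $S_1$ be the set of consequences of $S$ in $\L_{G_1}$. Each model of
$S_1$ is an elementary substructure of such a reduct, so it too is an
existentially closed model of $T_{G_1}$. By Robinson's test, $S_1$ is model
complete. Each model of $T_{G_1}$ embeds in a model of $S_1$, since we may
let $G_2$ act trivially on it.
\end{proof}

Consider the class of finite linearly ordered sets with a ternary relation,
or the class of finite linearly ordered sets with a partial binary
operation. In the second class, embeddings preserve the operation, its
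domain and the complement of its domain. Both are Ramsey classes: given
members $A$ and $B$, there is a member $C$ such that every $2$-coloring of
the embeddings $A\to C$ is constant on the embeddings into some copy of $B$.
This is due to Ne\v set\v ril--R\"odl and Abramson--Harrington for
relations, and to Hubi\v cka--Ne\v set\v ril for operations. Both cases are
contained in \cite[Theorem 1.3]{EHN}. The next lemma is the usual
construction of generalized indiscernibles, as in \cite{CPT}.

\begin{lemma}\label{ramsey}
Let a group $H$ act on a linear order $J$, preserving a ternary relation
$R$. Let $M_0\models T$. Suppose that either $\varphi$ realizes in $M_0$
all finite ternary relations, or the following hold: $\varphi$ realizes in
$M_0$ the graphs of all finite partial binary operations, and $R$ is the
graph of a partial operation under which finite subsets of $J$ have finite
closures. Then $\varphi$ realizes $R$ in a model of $T_H$ by tuples
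$d_i=(a_i,b_i,c_i)$ such that $hd_i=d_{hi}$ for $h\in H$ and $i\in J$.
\end{lemma}

\begin{proof}
Add Skolem functions to $M_0$. Let $\Sigma$ consist of the theory of this
expansion, the statements that $\varphi$ realizes $R$ by new constants
$d_i$, and all equivalences
\[
\delta(d_{i_1},\dots,d_{i_n})\leftrightarrow
\delta(d_{hi_1},\dots,d_{hi_n}),
\]
where $h\in H$ and $\delta$ is a formula of the Skolemized language.
In a model of $\Sigma$, the group $H$ acts on the Skolem hull of the $d_i$
as required. So it suffices to satisfy a finite part of $\Sigma$.

Let $B$ be a finite substructure of $J$ containing all indices in this
part. To each equivalence in it, attach the substructure $A$ generated by
$i_1,\dots,i_n$. By repeated use of the Ramsey property, choose one $C$
which works for $B$ and all these $A$ simultaneously. Realize the relation
of $C$ in $M_0$ by tuples $d'_j$, $j\in C$. For each equivalence, color an
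embedding $\alpha\colon A\to C$ by the truth value of
$\delta(d'_{\alpha i_1},\dots,d'_{\alpha i_n})$. Take an embedding
$e\colon B\to C$ on whose image all the colorings are constant. Then $e|A$
and $e\circ h|A$ have the same color, so we may interpret $d_i$ as
$d'_{ei}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ternary}]
Let $\varphi(x,y,z)$ witness the hypothesis on $T$.

\medskip
\noindent
{\bf Claim.} There is $M\models T_H$ such that every model $N\supseteq M$
of $T_H$ has the strict order property as an $\L_H$-structure.
\medskip

We first deduce the theorem. Suppose that $T_{H\times K}$ has a model
companion $S$. Let $K$ act trivially on $M$, and embed $M$ in a model of
$S$. By the Claim, this model has the strict order property. So some
existential formula $\prec$ has an infinite chain in it and has no cycle in
any model of $S$. It then has no cycle in any model of $T_{H\times K}$.

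If $K=\Z^d$, apply Theorem~\ref{main}(a) to the theory $T_{H\times\Z^d}$
and the group $\Z^e$. We find that $T_{H\times\Z^{d+e}}$ has no model
companion for any $e\geq1$. This is the first assertion, and with
Lemma~\ref{free} it gives the assertion on $H*(H\times\Z)$.

If $K=\Z^{(\omega)}$, then $\prec$ is a formula of $\L_{H\times\Z^d}$ for
some $d$. It has no cycle in a model of $T_{H\times\Z^d}$, since the
remaining generators may act trivially on such a model.
Theorem~\ref{main}(a), for $T_{H\times\Z^d}$ and the group generated by the
remaining generators, contradicts the existence of $S$.

\medskip

It remains to prove the Claim. In each case we will write $H=H_1\times H_2$
with both factors finitely generated, and choose $M$ and a tuple $c\in M$.
In an extension $N$, which is $\L$-elementary, define
\[
E_y(z,z')\iff
\text{$\varphi(x,y,z)\leftrightarrow\varphi(x,y,z')$ for all $x$ fixed by
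$H_1$}.
\]
This is an $\L_H$-definable family of equivalence relations. If $b$ is
fixed by $H_2$, then $H_2$ preserves $E_b$, because it commutes with $H_1$.
So
\[
K(b)=\cset{k\in H_2}{E_b(c,kc)}
\]
is a subgroup, namely the stabilizer of the class of $c$. We will find
subgroups $K_0\supseteq K_1\supseteq\cdots$ of $H_2$, with $K_n$ generated
by two elements $u_n$, $v_n$, and tuples $b^n\in M$ fixed by $H_2$, such
that in every $N$
\[
K_{n+1}\subseteq K(b^n),\qquad K_n\not\subseteq K(b^n). \tag{$*$}
\]
Then the sets
$D_n=\cset{b}{\text{$b$ is fixed by $H_2$ and $K_n\subseteq K(b)$}}$
increase strictly. As $K(b)$ is a group, $K_n\subseteq K(b)$ is equivalent
to $E_b(c,u_nc)\land E_b(c,v_nc)$. So the $D_n$ are defined by a single
formula with parameters $c,u_nc,v_nc$, and the Claim follows.

\medskip

\emph{Case} (a). Let $r,s,t$ be a basis of $H$, and let
$H_1=\langle r,s\rangle$ and $H_2=\langle t\rangle$. Let $J$ be an ordered
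sum of copies $Z$, $X_n$, $Y_n$ ($n\geq1$) of $\Z$. The generators act on
these copies by the following translations.
\[
\begin{array}{c|ccc}
 & X_n & Y_n & Z\\ \hline
r & 0 & n & 0\\
s & 0 & 1 & 1\\
t & 1 & 0 & 1
\end{array}
\]
Let $R(i,j,k)$ hold if, for some $n$, we have $i\in X_n$, $j\in Y_n$,
$k\in Z$ and $i+j\equiv k\pmod n$. This relation is invariant. Take $M$
from Lemma~\ref{ramsey}, and let $c$ be the tuple $c_k$ for $k=0\in Z$.

Fix $n$. Let $a$ be $a_i$ for $i=0\in X_n$, and let $b$ be $b_j$ for
$j=0\in Y_n$. Then $H_1$ fixes $a$ and $H_2$ fixes $b$. The element
$s^nr^{-1}$ of $H_1$ fixes $b$ and sends $c$ to $t^nc$, so $t^n\in K(b)$.
If $n$ does not divide $m$, then $\varphi(a,b,c)$ holds and
$\varphi(a,b,t^mc)$ fails, so $t^m\notin K(b)$. Thus
$K(b)=\langle t^n\rangle$. We obtain $(*)$ with
$K_n=\langle t^{2^n}\rangle$, taking for $b^n$ the tuple $b$ attached to
$Y_{2^{n+1}}$.

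\medskip

\emph{Case} (b). Let $F$ be Thompson's group of the increasing piecewise
linear homeomorphisms of $[0,1]$ with dyadic breakpoints and with powers of
$2$ as slopes. It is generated by two elements, and it has a linear order
invariant under left and right multiplication \cite{CFP}. Fix an
epimorphism $h\mapsto\bar h$ from $\Lambda$ to $F$. Let $J$ be the ordered
sum of two copies $X$, $Y$ of the interval $(0,1)$ and a copy $Z$ of $F$.
An element $(h,k)$ of $H$ acts on these three sets by
\[
x\mapsto\bar k(x),\qquad y\mapsto\bar h(y),\qquad
z\mapsto\bar hz\bar k^{-1}.
\]
This action preserves the partial operation $f\colon Y\times Z\to X$,
$f(y,z)=z^{-1}(y)$, under which finite sets have finite closures. Take $M$
from Lemma~\ref{ramsey}, and let $c=c_{\mathrm{id}}$. Let $H_1$, $H_2$ be
the two factors of $H$. Then $H_1$ fixes $a_x$ for $x\in X$, and $H_2$
fixes $b_y$ for $y\in Y$.

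Let $k\in H_2=\Lambda$, so that $kc=c_{\bar k^{-1}}$. If $\bar k(y)=y$,
then the element $(k^{-1},1)$ of $H_1$ fixes $b_y$ and sends $c$ to $kc$.
So $k\in K(b_y)$. If $\bar k(y)\neq y$, let $x$ be the copy of $y$ in $X$.
Then $\varphi(a_x,b_y,c)$ holds and $\varphi(a_x,b_y,kc)$ fails. Thus
$K(b_y)=\cset{k}{\bar k(y)=y}$.

Let $F(n)$ be the pointwise stabilizer of $[2^{-n},1]$ in $F$. Rescaling
shows that it is isomorphic to $F$. Put $K_0=H_2$. Given $K_n$ with image
$F(n)$, let $K_{n+1}$ be generated by lifts to $K_n$ of two generators of
$F(n+1)$. The point $y=2^{-n-1}$ is fixed by $F(n+1)$ and not by $F(n)$.
So $(*)$ holds with $b^n=b_y$.
\end{proof}

\section{The Independence Property}

Fix a finite field $\Bbbk$. Let $U$ be the universal theory of two
$\Bbbk$-vector spaces $V$, $W$ with a bilinear form $W\times V\to\Bbbk$,
given by a predicate $\pr wv=\lambda$ for each $\lambda\in\Bbbk$. Let $P$
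say in addition that both spaces are infinite and that the form is
nondegenerate on both sides. This is the theory of the polar spaces of
\cite{CH}. It is complete and eliminates quantifiers, and the formula
$\pr wv=0$ has the independence property.

\begin{theorem}\label{example}
For every group $G$, the theory $P_G$ has a model companion.
\end{theorem}

The form is essential here. By a theorem of Eklof and Sabbagh \cite{ES},
$\Bbbk$-vector spaces with an action of $G$ have a model companion only if
the group ring is coherent. Axiom (A) below is modeled on the elementary
duality of Prest and Herzog (see \cite{He}).

\begin{proof}
Let $R=\Bbbk[G]$, and call a model of $U_G$ a \emph{pair}. Putting
$wg=\sigma_g^{-1}(w)$, we view a pair as a left $R$-module $V$ and a right
$R$-module $W$ with $\pr{wr}v=\pr w{rv}$. We write tuples from $V$ as
columns and tuples from $W$ as rows, and put $\pr wv=\sum_i\pr{w_i}{v_i}$.
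An orthogonal sum of pairs is a pair.

Let $S$ consist of $U_G$ and the following axioms.
\begin{enumerate}
\item[(A)] For each matrix $A$ over $R$: a column orthogonal to all $w$
with $wA=0$ has the form $Ax$, and a row orthogonal to all $x$ with $Ax=0$
has the form $wA$.
\item[(B)] All existential sentences which hold in some pair.
\end{enumerate}
By (A) for $A=0$ and by (B), $S$ implies $P_G$. So it suffices to show that
the models of $S$ are exactly the existentially closed pairs.

Let $(V,W)$ be existentially closed. Orthogonal sums show that it satisfies
(B). Write $V^*$, $W^*$ for the full $\Bbbk$-linear duals. The extension
$(V,W\oplus V^*)$ shows that no nonzero element of $V$ is orthogonal to
$W$. Hence $(V,W)$ embeds in the pair $(W^*,W)$. If a column $a$ is as in
(A), then $wA\mapsto\pr wa$ is a well-defined linear functional on a
subspace of some $W^n$. Any linear extension of it to $W^n$ is a column $x$
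over $W^*$ with $Ax=a$. So this equation has a solution in $V$. The other
half of (A) is symmetric.

Conversely, let $M\models S$, and let $M'\supseteq M$ be a pair. Suppose
that a column $x'$ and a row $y'$ from $M'$ satisfy a finite conjunction of
atomic and negated atomic formulas over $M$. The equations among these can
be written as $Ax=a$ and $yB=b$. If $wA=0$ then $\pr wa=\pr{wA}{x'}=0$, so
by (A) the first equation has a solution in $M$. So does the second.
Translating the variables, we may assume that $a=0$ and $b=0$.
By bilinearity, it is now enough to find $x,y\in M$ such that
\begin{enumerate}
\item $Ax=0$ and $yB=0$;
\item $\pr dx=\pr d{x'}$ and $\pr yc=\pr{y'}c$, for finitely many given
rows $d$ and columns $c$ from $M$;
\item $\pr y{Qx}=\pr{y'}{Qx'}$, for finitely many given matrices $Q$
over $R$;
\item $x$ and $y$ satisfy finitely many given inequations $rx\neq v$ and
$ys\neq w$ which are true of $x'$ and $y'$. Here $r$ is a row over $R$,
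$s$ is a column over $R$, and $v,w\in M$.
\end{enumerate}

We first find $x^0,y^0\in M$ satisfying (1) and (2). If there were no such
$x^0$, then some $\Bbbk$-linear combination $d^*$ of the rows $d$ would be
orthogonal to all solutions of $Ax=0$ in $M$, but not to $x'$. This is
impossible, since $d^*$ has the form $wA$ by (A). The argument for $y^0$ is
the same.

In the orthogonal sum $M''$ of two copies of $M'$, let $\xi=(x',x^0)$ and
$\eta=(y',-y^0)$. They satisfy (1), and
\[
\pr\eta{Q\xi}=\pr{y'}{Qx'}-\pr{y^0}{Qx^0}.
\]
Apply (B) to an orthogonal sum of $l$ copies of $M''$. We obtain solutions
$\xi_i,\eta_i\in M$ of (1), for $i<l$, with the following properties.
For each $Q$ in (3), $\pr{\eta_i}{Q\xi_j}$ is $\pr\eta{Q\xi}$ if $i=j$, and
is $0$ otherwise. For each $r$ in (4), the vectors $r\xi_i$ are all zero if
$r\xi=0$, and are linearly independent over $\Bbbk$ otherwise. The same
holds for the vectors $\eta_is$.

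Since $\Bbbk$ is finite and $l$ is arbitrary, we may pass to an arbitrarily
large subfamily on which the values
\[
\pr d{\xi_i},\qquad \pr{y^0}{Q\xi_i},\qquad
\pr{\eta_i}c,\qquad \pr{\eta_i}{Qx^0}
\]
do not depend on $i$, for all $d$, $c$, $Q$ in (2) and (3). For distinct
indices $i,j,k$ of this subfamily, put
\[
x=x^0+\xi_i-\xi_j,\qquad y=y^0+\eta_i-\eta_k .
\]
Then (1) and (2) hold. So does (3), since
\[
\pr y{Qx}=\pr{y^0}{Qx^0}+\pr{\eta_i}{Q\xi_i}=\pr{y'}{Qx'}.
\]
Consider an inequation $rx\neq v$ in (4). If $r\xi=0$, then $rx^0=rx'=0$,
so $rx=rx'\neq v$. Otherwise, disjoint triples $(i,j,k)$ give distinct
values of $rx$. So in a family of pairwise disjoint triples, at most one
violates this inequation. The same is true of $ys\neq w$. If we take more
disjoint triples than there are inequations, one of them satisfies (4).
Hence $M$ is existentially closed.
\end{proof}

Two questions remain open here. We do not know whether there is a group $G$
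such that every complete, model complete $T$ for which $T_G$ has a model
companion is simple. Nor do we know whether the exceptional value of $d$
allowed by Theorem~\ref{ternary} can occur.

\end{document}
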